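\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\Sch}{\mathscr{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}_{\epsilon}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}^{r}_{\vec s}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[A short proof of a multilinear multiplier theorem]{A short proof of the Grafakos--Park characterization of multilinear multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grafakos and Park determined the exact $L^r$-based product-type Sobolev regularity, $1<r\le 2$, under which multilinear Fourier multipliers map products of Hardy spaces into a Lebesgue space. We give a short proof of their theorem, in both directions and for all indices. H\"older's inequality, applied with the marginals of the kernel, bounds each dyadic piece of the operator pointwise by a product of averages of the individual inputs. This removes the need for atomic decompositions, regularization of the symbol, and complex interpolation. Necessity, including the critical cases, comes from one family of bump functions.
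\end{abstract}

\maketitle

\section{Introduction}

A symbol $\sigma\in L^\infty(\rn)$ defines the Fourier multiplier operator $f\mapsto(\sigma\wh f\,)^\vee$, where $\wh f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}dx$. By a theorem of Mikhlin \cite{Mik}, its norm on $L^p$, $1<p<\infty$, is controlled by the suprema of $|\xi|^{|\alpha|}|\partial^\alpha\sigma(\xi)|$ with $|\alpha|\le [n/2]+1$. H\"ormander \cite{Ho} replaced these pointwise bounds by Sobolev bounds on dyadic annuli, and Calder\'on and Torchinsky \cite{CT} carried his theorem over to the Hardy spaces $H^p$.

The multilinear theory goes back to Coifman and Meyer \cite{CM}. For $m\ge2$, $\sigma\in L^\infty((\rn)^m)$, and $f_1,\dots,f_m$ in the Schwartz class $\Sch(\rn)$, put
\[
T_\sigma(f_1,\dots,f_m)(x):=\int_{(\rn)^m}\sigma(\vec\xi\,)\prod_{k=1}^m\wh{f_k}(\xi_k)\,e^{2\pi i x\cdot(\xi_1+\dots+\xi_m)}\,d\vec\xi .
\]
Fix a Schwartz function $\Psi$ on $(\rn)^m$ such that $\wh\Psi$ vanishes outside $\{1/2\le|\vec\xi\,|\le2\}$ and $\sum_{j\in\zz}\wh\Psi(2^{-j}\vec\xi\,)=1$ for $\vec\xi\ne0$. The regularity of $\sigma$ will be measured by
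\[
\LL[\sigma]:=\sup_{j\in\zz}\Big\|\prod_{k=1}^m(I-\Delta_k)^{s_k/2}\big(\sigma(2^j\cdot)\wh\Psi\big)\Big\|_{L^r((\rn)^m)},
\]
where $\Delta_k$ is the Laplacian in $\xi_k$. We always assume that
\[
s_1,\dots,s_m\ge0,\qquad 0<p_1,\dots,p_m\le\infty,\qquad \frac1p=\frac1{p_1}+\dots+\frac1{p_m}>0 .
\]
The estimate in question is
\begin{equation}\label{bound}
\|T_\sigma(f_1,\dots,f_m)\|_{L^p}\le C\,\LL[\sigma]\prod_{k=1}^m\|f_k\|_{H^{p_k}},
\end{equation}
where $H^{p_k}=L^{p_k}$ if $1<p_k\le\infty$. We say that \eqref{bound} \emph{holds} if one constant $C$ serves for all $\sigma$ with $\LL[\sigma]<\infty$ and all $f_k\in\Sch\cap H^{p_k}$.

The first multilinear theorems of H\"ormander type, due to Tomita \cite{To} and to Grafakos and Si \cite{GS}, used isotropic Sobolev norms. For product-type norms with $r=2$, the work of Miyachi and Tomita \cite{MT} on $m=2$ was extended to all $m$ in \cite{GMT,GN,GMNT}, and Park \cite{Pa2} ruled out the critical cases. Together these papers give the following result.

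\begin{known}[\cite{GMNT,GMT,GN,MT,Pa2}]
For $r=2$, estimate \eqref{bound} holds exactly when every $s_k$ exceeds $n/2$ and $\sum_{k\in J}(s_k/n-1/p_k)>-1/2$ for all nonempty $J\subset\{1,\dots,m\}$.
\end{known}

Our purpose is to give a short proof of its extension by Grafakos and Park.

\begin{theorem}[{\cite[Theorem 1.1]{GP}}]\label{main}
Let $1<r\le2$ and $r'=r/(r-1)$. Then \eqref{bound} holds if and only if
\begin{equation}\label{cond}
\min_k s_k>\frac nr\quad\text{and}\quad\sum_{k\in J}\Big(\frac{s_k}n-\frac1{p_k}\Big)>-\frac1{r'}\quad\text{for all nonempty }J\subset\{1,\dots,m\}.
\end{equation}
\end{theorem}

We assume no result from \cite{GP} and no multilinear multiplier theorem. From harmonic analysis we quote four classical linear facts: the Hausdorff--Young inequality, Mikhlin's theorem, the square function characterization of $H^p$, and the vector-valued Calder\'on--Zygmund theorem.

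\subsection{Necessary condition}
The two parts of \eqref{cond} are treated in turn.

\begin{proposition}\label{nec1}
Let $1<r<\infty$. If \eqref{bound} holds, then $s_k>n/r$ for every $k$.
\end{proposition}

\begin{proposition}\label{nec2}
Let $1<r<\infty$. If \eqref{bound} holds, then $\sum_{k\in J}(s_k/n-1/p_k)>-1/r'$ for every nonempty $J\subset\{1,\dots,m\}$.
\end{proposition}

As in \cite{Pa2,GP}, the kernels of our test multipliers concentrate near a diagonal in the variables indexed by $J$. In \cite{GP} they are built from Bessel potentials with logarithmic corrections, whose Fourier transforms must be estimated sharply. We use finite sums of bump functions and estimate only a single bump. Mazur's lemma then yields Proposition \ref{nec1}, and the triangle inequality yields Proposition \ref{nec2}.

\subsection{Sufficiency condition}
One argument covers all exponents.

\begin{proposition}\label{suff}
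If $1<r\le2$ and \eqref{cond} is satisfied, then \eqref{bound} holds.
\end{proposition}

The proof in \cite{GP} distinguishes four ranges of $(p_1,\dots,p_m)$. Maximal functions handle the range $p_k\ge r$, two further ranges require atomic decompositions and a regularization of $\sigma$, and the last is reached by repeated complex interpolation.

We use instead a pointwise inequality, Lemma \ref{factor}. It dominates each dyadic piece of $T_\sigma$ by a product of $m$ weighted $L^{q_k}$ averages with $q_k<\min(p_k,2)$. The weights depend on the kernel, and hence on the scale. They need not have a common integrable majorant, but they have a uniformly bounded moment of some positive order. That is enough for linear Calder\'on--Zygmund theory to control each factor.

Several ingredients have precedents. Partial norms of the kernel, and a splitting of exponents like \eqref{delta}, are applied to atoms in \cite{GMNT} and \cite[Section 9.2]{GP}. The step we believe to be new is their use in Lemma \ref{factor}, for arbitrary inputs and all exponents at once. Lemma \ref{vector} is a version, with scale-dependent shifts, of the shifted maximal and square function estimates in \cite{Mu,Pa3}. Such estimates were applied to other classes of multilinear multipliers in \cite{LHH,DPS,Ha}. For bounded inputs we pass to large subsets of dyadic cubes, a device of Frazier and Jawerth \cite{FJ} that plays the same role in \cite{Pa1,GP}.

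\medskip
{\bf Remark.} The proof of Proposition \ref{suff} uses the hypothesis on $\sigma$ only through the weighted kernel bound \eqref{kernel}. We make no claim about sufficiency for $r>2$.

\medskip
{\bf Organization.} Section \ref{prelim} collects the linear tools. Sections \ref{s3}, \ref{s4}, and \ref{s5} prove the three propositions, which together give Theorem \ref{main}. The two lemmas stated in Section \ref{s5} are proved in Section \ref{s6}.

\medskip
{\bf Notation.} Constants implicit in $\lesssim$ and $\approx$ may depend on $m$, $n$, the exponents, and the fixed auxiliary functions. We write $\|\cdot\|_p$ for the $L^p$ quasi-norm, and $\langle x\rangle:=(1+4\pi^2|x|^2)^{1/2}$, so that $\langle x+y\rangle\lesssim\langle x\rangle\langle y\rangle$. Sequences in $L^p(\ell^u)$ are indexed by $j\in\zz$. The \emph{spectrum} of a function is the support of its Fourier transform, $\chi_E$ is the indicator of $E$, and $\D_j$ is the family of dyadic cubes of side $2^{-j}$. For functions named $\phi$, $\psi$, or $\varphi$, a subscript denotes dilation: $\phi_j:=2^{jn}\phi(2^j\cdot)$.

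\section{Preliminaries}\label{prelim}

In this section $p$ is an arbitrary exponent in $(0,\infty]$. Fix $\phi\in\Sch(\rn)$ with $\wh\phi(\xi)=1$ for $|\xi|\le1$ and $\wh\phi(\xi)=0$ for $|\xi|\ge2$, and let $\psi:=\phi-\phi_{-1}$. The Hardy quasi-norm is $\|f\|_{H^p}:=\|\{\phi_j*f\}\|_{L^p(\ell^\infty)}$. For $f\in L^2$ we have $\|f\|_p\le\|f\|_{H^p}$, and the Littlewood--Paley theorem \cite{Pe,Tr} states that
\begin{equation}\label{LP}
\|f\|_{H^p}\approx\|\{\psi_j*f\}\|_{L^p(\ell^2)},\qquad 0<p<\infty .
\end{equation}
We need the vector-valued Calder\'on--Zygmund theorem in the following form. It is due to Benedek, Calder\'on, and Panzone \cite{BCP} for $v<\infty$ and to Z\'o \cite{Zo} for $v=\infty$; see also \cite[Chapter V]{GR}.

\begin{lemma}[\cite{BCP,Zo}]\label{CZ}
Suppose that the functions $\kappa_j$ on $\rn$ satisfy
\[
\sup_j\|\kappa_j\|_1\le B,\qquad \sup_{y\ne0}\int_{|x|>2|y|}\sup_j|\kappa_j(x-y)-\kappa_j(x)|\,dx\le B .
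\]
Then $\|\{\kappa_j*h_j\}\|_{L^t(\ell^v)}\lesssim B\|\{h_j\}\|_{L^t(\ell^v)}$ for $1<t<\infty$ and $1<v\le\infty$.
\end{lemma}

Let $\omega(x):=\langle x\rangle^{-n-1}$. For $0<\epsilon<1$, let $\W$ be the set of weights
\[
W=\sum_{\nu\in\zz^n}w(\nu)\,\omega(\cdot-\nu),\qquad\text{where } w\ge0\text{ and }\sum_{\nu}\langle\nu\rangle^\epsilon w(\nu)\le1 .
\]
This set contains $\omega$, and its members inherit from $\omega$ the uniform bounds
\begin{equation}\label{W}
\int\langle x\rangle^\epsilon W(x)\,dx\lesssim1,\qquad \|W(\cdot-y)-W\|_1\lesssim|y| .
\end{equation}
For $0<q<\infty$ define
\[
\A_j^{W,q}g(x):=\Big(\int_{\rn}W(y)\,|g(x-2^{-j}y)|^q\,dy\Big)^{1/q}.
\]
When $W=\omega$, this is comparable to Park's variant \cite{Pa1} of the Peetre maximal function. Since $W(y)\approx W(y')$ for $|y-y'|\le\sqrt n$, we have
\begin{equation}\label{const}
\A_j^{W,q}g(x)\approx\A_j^{W,q}g(x')\qquad\text{whenever }x,x'\in Q\in\D_j .
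\end{equation}

\begin{lemma}\label{vector}
Let $0<p,u\le\infty$ and $0<q<\min(p,u)$, with $u=\infty$ if $p=\infty$. For any weights $W^j\in\W$,
\[
\|\{\A_j^{W^j,q}g_j\}\|_{L^p(\ell^u)}\lesssim\|\{g_j\}\|_{L^p(\ell^u)} .
\]
\end{lemma}

\begin{proof}
Put $\kappa_j:=2^{jn}W^j(2^j\cdot)$, so that $(\A_j^{W^j,q}g_j)^q=\kappa_j*|g_j|^q$. The bound $\|\kappa_j\|_1\lesssim1$ settles the case $p=u=\infty$. By \eqref{W},
\begin{align*}
\int_{|x|>2|y|}|\kappa_j(x-y)-\kappa_j(x)|\,dx
&\le\min\Big(\|W^j(\cdot-2^jy)-W^j\|_1,\ 2\int_{|x|>2^j|y|}W^j\Big)\\
&\lesssim\min\big(2^j|y|,(2^j|y|)^{-\epsilon}\big).
\end{align*}
The sum over $j$ is bounded uniformly in $y$. For $p<\infty$ we may therefore apply Lemma \ref{CZ} with $t=p/q$, $v=u/q$, and $h_j=|g_j|^q$.
\end{proof}

The next inequality is a standard form of Peetre's estimate \cite{Pe}.

\begin{lemma}\label{peetre}
If $0<q<\infty$ and $g\in L^2$ has spectrum in $\{|\xi|\le2^{j+2}\}$, then
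\[
|g(x-2^{-j}y)|\lesssim\langle y\rangle^{(n+1)/q}\,\A_j^{\omega,q}g(x),\qquad x,y\in\rn .
\]
\end{lemma}

\begin{proof}
We may take $j=0$ and $x=0$. The claim is then that the bounded function $h:=\omega^{1/q}|g|$ satisfies $\|h\|_\infty\lesssim\|h\|_q$. From $g=\phi_2*g$ we get $h\lesssim(\omega^{-1/q}|\phi_2|)*h$. H\"older's inequality now gives $\|h\|_\infty^{q+1}\lesssim\|h\|_{q+1}^{q+1}\le\|h\|_\infty\|h\|_q^q$.
\end{proof}

As a consequence, if finitely many functions $F_j\in L^2$ have spectra in the annuli $\{2^{j-2}\le|\xi|\le2^{j+2}\}$, then
\begin{equation}\label{synth}
\Big\|\sum_jF_j\Big\|_{H^p}\lesssim\|\{F_j\}\|_{L^p(\ell^2)},\qquad0<p<\infty .
\end{equation}
Indeed, $\psi_l*F_j$ vanishes unless $|l-j|\le2$, in which case $|\psi_l*F_j|\lesssim\A_j^{\omega,q}F_j$ by Lemma \ref{peetre}. So \eqref{synth} follows from \eqref{LP} and Lemma \ref{vector} with $q<\min(p,2)$.

\section{Proof of Proposition \ref{nec1}}\label{s3}

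We first introduce the test multipliers for this section and the next. Choose $\theta\in\Sch(\rn)$ with spectrum in $\{|\xi|\le1/2\}$ such that $\theta\ge0$, $\int\theta=1$, and $\theta(x)>0$ for $|x|\le2$. A multiple of $|\wh\beta|^2$ will do, where $\beta\ge0$ is a smooth bump supported close to the origin. Fix a unit vector $\zeta\in\rn$ and write $\wt g(x):=e^{2\pi ix\cdot\zeta}g(x)$. If $g\in\Sch$ has spectrum in $\{|\xi|\le1/2\}$, then
\begin{equation}\label{mod}
\|\wt g\|_{H^t}\lesssim\|g\|_t,\qquad0<t\le\infty .
\end{equation}
This is clear for $t=\infty$, and otherwise it is \eqref{synth} with a single term.

For nonempty $J\subset\{1,\dots,m\}$ and $R\ge1$, let $s_J:=\sum_{k\in J}s_k$ and
\[
\sigma_{J,R}(\vec\xi\,):=\wh\theta\Big(R\sum_{k\in J}(\xi_k-\zeta)\Big)\prod_{k=1}^m\wh\theta(\xi_k-\zeta).
\]
Writing the first factor as a Fourier integral, we find that
\begin{multline}\label{action}
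e^{-2\pi imx\cdot\zeta}\,T_{\sigma_{J,R}}(\wt g_1,\dots,\wt g_m)(x)\\
=\Big(\int_{\rn}R^{-n}\theta(z/R)\prod_{k\in J}(\theta*g_k)(x-z)\,dz\Big)\prod_{k\notin J}(\theta*g_k)(x).
\end{multline}
All these symbols are supported in $U:=\{\vec\xi:\max_k|\xi_k-\zeta|\le1/2\}$. Hence only the indices $j$ in a fixed finite set $Z$ contribute to $\LL[\sigma_{J,R}]$.

\begin{lemma}\label{bump}
For $1<r<\infty$ we have $\LL[\sigma_{J,R}]\lesssim R^{s_J-n/r}$.
\end{lemma}

\begin{proof}
Let $j\in Z$ and $F:=\sigma_{J,R}(2^j\cdot)\wh\Psi$. Put $R_k:=R$ for $k\in J$ and $R_k:=1$ otherwise. The support of $F$ has measure $\lesssim R^{-n}$, and $|\partial_{\xi_1}^{\alpha_1}\cdots\partial_{\xi_m}^{\alpha_m}F|\lesssim_\alpha\prod_kR_k^{|\alpha_k|}$. Fix an integer $M\ge\max_ks_k/2$. The functions $R_k^{-s_k}\langle y\rangle^{s_k}\langle y/R_k\rangle^{-2M}$ are bounded by $1$ and satisfy Mikhlin's condition on $\rn$ uniformly in $R$. Applying Mikhlin's theorem in each variable gives
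\[
\Big\|\prod_k(I-\Delta_k)^{s_k/2}F\Big\|_r\lesssim R^{s_J}\Big\|\prod_k(I-R_k^{-2}\Delta_k)^MF\Big\|_r\lesssim R^{s_J-n/r}.\qedhere
\]
\end{proof}

Now suppose that \eqref{bound} holds but $s_l\le n/r$ for some $l$. Take $J=\{l\}$, and let $\sigma$ be any finite convex combination of the $\sigma_{J,R}$. Let $g_1=\dots=g_m=\theta(\tau\,\cdot)$ with $0<\tau\le1$. By \eqref{bound} and \eqref{mod}, the function
\[
x\mapsto|T_\sigma(\wt g_1,\dots,\wt g_m)(x/\tau)|
\]
has $L^p$ quasi-norm $\lesssim\LL[\sigma]$. By \eqref{action} and dominated convergence, it tends pointwise to $\theta^m$ as $\tau\to0$. Fatou's lemma shows that $\LL[\sigma]\gtrsim1$, uniformly over all such $\sigma$.

On the other hand, by Lemma \ref{bump} the vectors
\[
\Big(\prod_k(I-\Delta_k)^{s_k/2}\big(\sigma_{J,R}(2^j\cdot)\wh\Psi\big)\Big)_{j\in Z},\qquad R=1,2,\dots,
\]
are bounded in $(L^r)^Z$. They tend to zero as tempered distributions, because $\|\sigma_{J,R}\|_1\to0$. Since $\Sch$ is dense in $L^{r'}$, they tend to zero weakly. By Mazur's lemma, some sequence of their convex combinations tends to zero in norm. Thus $\LL[\sigma]$ can be arbitrarily small, a contradiction. \qed

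\section{Proof of Proposition \ref{nec2}}\label{s4}

Write $1/p_J:=\sum_{k\in J}1/p_k$, and suppose that \eqref{bound} holds while $s_J+n/r'\le n/p_J$. Proposition \ref{nec1} gives $s_J>n/r$, and therefore $1/p_J>1$. For an integer $N\ge1$ let
\[
\sigma:=\sum_{R\in\{2,4,\dots,2^N\}}R^{\,n-n/p_J}\sigma_{J,R}.
\]
By Lemma \ref{bump} each term contributes $\lesssim R^{s_J+n/r'-n/p_J}\le1$ to $\LL[\sigma]$, so $\LL[\sigma]\lesssim N$.

Let $B:=\{|x|\le2^N\}$, and put
\[
g_k:=\theta\quad(k\in J),\qquad g_k:=\theta*\big(\langle\cdot\rangle^{-n/p_k}\chi_B\big)\quad(k\notin J).
\]
For $k\notin J$, the rapid decay of $\theta$ gives $g_k(x)\lesssim\langle x\rangle^{-n/p_k}\langle2^{-N}x\rangle^{-1}$, whence $\|g_k\|_{p_k}\lesssim N^{1/p_k}$. Since $\theta*\theta\gtrsim1$ on the unit ball, we also have $\theta*g_k\gtrsim\langle\cdot\rangle^{-n/p_k}$ on $B$. For the same reason the integral in \eqref{action} is $\gtrsim R^{-n}$ when $|x|\le R$, as one sees by restricting it to $|z-x|\le1$.

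The right side of \eqref{action} is nonnegative for every $R$. Keeping only the term with $R/2<|x|\le R$, we obtain
\[
|T_\sigma(\wt g_1,\dots,\wt g_m)(x)|\gtrsim|x|^{-n/p},\qquad1<|x|\le2^N .
\]
Now \eqref{bound} and \eqref{mod} give $N^{1/p}\lesssim N\cdot N^{1/p-1/p_J}$. As $1/p_J>1$, this is false for large $N$. \qed

\medskip
{\bf Remark.} When \eqref{cond} fails, one can also exhibit a single unbounded operator. Sections \ref{s3} and \ref{s4} provide smooth symbols $\sigma^{(l)}$ supported in $U$ such that $\LL[\sigma^{(l)}]=1$ and $T_{\sigma^{(l)}}$ has norm at least $l$ on inputs with spectra in $\{|\xi-\zeta|\le1/2\}$. If the integers $j_l$ increase fast enough, then $\sigma:=\sum_l\sigma^{(l)}(2^{-j_l}\cdot)$ has at most linear growth, so $T_\sigma$ is defined on Schwartz functions, and $\LL[\sigma]=1$. Dilating the inputs shows that $T_\sigma$ is unbounded.

\section{Proof of Proposition \ref{suff}}\label{s5}

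The argument rests on two lemmas, proved in Section \ref{s6}. The first separates the variables at a single scale.

\begin{lemma}\label{factor}
Assume \eqref{cond}. There are $0<\epsilon<1$ and $0<q_k<\min(p_k,r)$, depending only on $n$ and the exponents, with the following property. For each function $K$ on $(\rn)^m$ with $\|K(\vec y\,)\prod_k\langle y_k\rangle^{s_k}\|_{r'}\le1$, there are $W_1,\dots,W_m\in\W$ such that
\begin{equation}\label{point}
\int_{(\rn)^m}|K(\vec y\,)|\prod_{k=1}^m|g_k(x-2^{-j}y_k)|\,d\vec y\lesssim\prod_{k=1}^m\A_j^{W_k,q_k}g_k(x)
\end{equation}
for all $x\in\rn$, $j\in\zz$, and $g_k\in L^2$ with spectra in $\{|\xi|\le2^{j+2}\}$. The implicit constant does not depend on $K$.
\end{lemma}

The second replaces the square function estimate when an input is merely bounded.

\begin{lemma}\label{infty}
Let $\varphi$ be a fixed dyadic dilate of $\psi$, and let $0<q\le2$, $W^j\in\W$, and $f\in L^\infty$. There are measurable sets $E_j\subset\rn$ such that $|Q\setminus E_j|\le|Q|/4$ for all $Q\in\D_j$ and
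\[
\|\{\chi_{E_j}\A_j^{W^j,q}(\varphi_j*f)\}\|_{L^\infty(\ell^2)}\lesssim\|f\|_\infty .
\]
\end{lemma}

\subsection{Decomposition of the operator}
Normalize $\LL[\sigma]=1$. Fix an integer $d$ with $2^d\ge8m$, and let
\[
\Theta:=\sum_{|l|\le d}\wh\Psi(2^{-l}\cdot),\qquad K_j:=\big(\sigma(2^j\cdot)\Theta\big)^\vee=\sum_{|l|\le d}2^{lmn}\big(\sigma(2^{j+l}\cdot)\wh\Psi\big)^\vee(2^l\cdot).
\]
Since $r\le2$, the Hausdorff--Young inequality applies to each summand and gives
\begin{equation}\label{kernel}
\sup_j\Big\|K_j(\vec y\,)\prod_k\langle y_k\rangle^{s_k}\Big\|_{r'}\lesssim1 .
\end{equation}
In particular $\|K_j\|_1\lesssim1$, because $s_k>n/r$.

We use the usual paraproduct decomposition. The members of
\[
\Phi:=\{\phi_{-d},\psi_{1-d},\dots,\psi_{-1},\psi_0\}
\]
add up to $\phi$, and those other than $\psi_0$ add up to $\phi_{-1}$. Hence $\prod_k\wh\phi(\xi_k)-\prod_k\wh\phi(2\xi_k)$ is the sum of the products $\prod_k\wh{\varphi^k}(\xi_k)$ over all tuples $(\varphi^1,\dots,\varphi^m)\in\Phi^m$ having at least one entry $\psi_0$. The dyadic dilates of this difference telescope to $1$ for $\vec\xi\ne0$. Each product is supported in $\{1/2\le|\vec\xi\,|\le2\sqrt m\}$, where $\Theta=1$. By dominated convergence, $T_\sigma(f_1,\dots,f_m)$ is therefore a finite sum, over these tuples, of pointwise convergent series $\sum_jF_j$, where
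\begin{equation}\label{Fj}
\begin{split}
F_j(x)&:=T_\sigma(\varphi_j^1*f_1,\dots,\varphi_j^m*f_m)(x)\\
&\phantom{:}=\int_{(\rn)^m}K_j(\vec y\,)\prod_k(\varphi_j^k*f_k)(x-2^{-j}y_k)\,d\vec y .
\end{split}
\end{equation}

Fix a tuple, and call $k$ \emph{annular} if $\varphi^k\ne\phi_{-d}$. Let $S$ consist of two annular indices if there are at least two, and of the unique annular index otherwise. Put
\[
u:=2/|S|,\qquad u_k:=2\quad(k\in S),\qquad u_k:=\infty\quad(k\notin S),
\]
so that $1/u=\sum_k1/u_k$. Then
\begin{equation}\label{reduce}
\Big\|\sum_jF_j\Big\|_p\lesssim\|\{F_j\}\|_{L^p(\ell^u)} .
\end{equation}
For $|S|=2$ this is the triangle inequality. For $|S|=1$, one entry of the tuple is $\psi_0$ and the others have spectra in $\{|\xi|\le1/(4m)\}$. So $\wh{F_j}$ is bounded and supported in $\{2^{j-2}\le|\xi|\le2^{j+2}\}$, and \eqref{reduce} follows from \eqref{synth} and Fatou's lemma.

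\subsection{Estimate of the pieces}
By \eqref{kernel}, \eqref{Fj}, and Lemma \ref{factor}, there are weights $W_k^j\in\W$ such that
\[
|F_j|\lesssim P_j:=\prod_{k=1}^mG_{k,j},\qquad G_{k,j}:=\A_j^{W_k^j,q_k}(\varphi_j^k*f_k),
\]
where $q_k<\min(p_k,2)$. For each $k$ there are sets $E_{k,j}$ with
\begin{equation}\label{each}
\|\{\chi_{E_{k,j}}G_{k,j}\}\|_{L^{p_k}(\ell^{u_k})}\lesssim\|f_k\|_{H^{p_k}} .
\end{equation}
If $k\in S$ and $p_k=\infty$, take the sets from Lemma \ref{infty}. Otherwise take $E_{k,j}=\rn$ and apply Lemma \ref{vector}, followed by \eqref{LP} if $k\in S$ and by the definition of $H^{p_k}$ if $k\notin S$.

Since $|S|\le2$, the set $E_j:=\bigcap_kE_{k,j}$ fills at least half of each $Q\in\D_j$. By \eqref{const}, the values of $P_j$ on $Q$ are comparable. Fix $0<q<\min(p,1)$. For $x\in Q$ we get
\[
P_j(x)\lesssim\Big(\frac1{|Q|}\int_{Q\cap E_j}P_j^q\Big)^{1/q}\lesssim\A_j^{\omega,q}(\chi_{E_j}P_j)(x).
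\]
Lemma \ref{vector}, H\"older's inequality, and \eqref{each} now give
\begin{align*}
\|\{F_j\}\|_{L^p(\ell^u)}\lesssim\|\{\chi_{E_j}P_j\}\|_{L^p(\ell^u)}
&\le\prod_{k=1}^m\|\{\chi_{E_{k,j}}G_{k,j}\}\|_{L^{p_k}(\ell^{u_k})}\lesssim\prod_{k=1}^m\|f_k\|_{H^{p_k}} .
\end{align*}
Together with \eqref{reduce}, this proves \eqref{bound}. \qed

\section{Proofs of the key lemmas}\label{s6}

\subsection{Proof of Lemma \ref{factor}}
\emph{The exponents.} The second condition in \eqref{cond} says that $\sum_k\max(0,1/p_k-s_k/n)<1/r'$. We can therefore choose $\delta_1,\dots,\delta_m$ with
\begin{equation}\label{delta}
\delta_k>\max\Big(0,\frac1{p_k}-\frac{s_k}n\Big),\qquad\sum_{k=1}^m\delta_k=\frac1{r'} .
\end{equation}
The first condition in \eqref{cond} then allows us to choose $q_k$ with
\begin{equation}\label{q}
\max\Big(\frac1{p_k},\frac1r+\delta_k\Big)<\frac1{q_k}<\frac{s_k}n+\delta_k .
\end{equation}
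Thus $q_k<\min(p_k,r)$ and $0<\delta_kq_k<1$. By the upper bound in \eqref{q}, there is $0<\epsilon<1$ such that $s_kq_k-\epsilon>n(1-\delta_kq_k)$ for all $k$.

\emph{The weights.} Define a measure $\mu$ on $(\zz^n)^m$, and its marginals $\mu_k$ on $\zz^n$, by
\[
\mu(\vec\nu):=\int_{\vec\nu+[0,1)^{mn}}\Big(|K(\vec y\,)|\prod_k\langle y_k\rangle^{s_k}\Big)^{r'}d\vec y,\qquad\mu_k(\nu):=\sum_{\vec\nu:\,\nu_k=\nu}\mu(\vec\nu).
\]
Each has total mass at most $1$. Let
\[
w_k(\nu):=\big(\mu_k(\nu)^{\delta_k}\langle\nu\rangle^{-s_k}\big)^{q_k},\qquad W_k:=\sum_\nu w_k(\nu)\,\omega(\cdot-\nu).
\]
By H\"older's inequality and the choice of $\epsilon$,
\[
\sum_\nu\langle\nu\rangle^\epsilon w_k(\nu)\le\Big(\sum_\nu\mu_k(\nu)\Big)^{\delta_kq_k}\Big(\sum_\nu\langle\nu\rangle^{-\frac{s_kq_k-\epsilon}{1-\delta_kq_k}}\Big)^{1-\delta_kq_k}\lesssim1 .
\]
So a fixed positive multiple of $W_k$ lies in $\W$, and it suffices to prove \eqref{point} with these $W_k$.

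\emph{The inequality.} By dilation we may take $j=0$. Fix $x$, and set
\[
a_k(\nu):=\A_0^{\omega,q_k}g_k(x-\nu),\qquad h_k(\nu):=w_k(\nu)\,a_k(\nu)^{q_k}.
\]
Then $\sum_\nu h_k(\nu)=\A_0^{W_k,q_k}g_k(x)^{q_k}$. This sum is finite, and it is positive unless $K=0$ or $g_k=0$, when there is nothing to prove. By homogeneity in $g_k$, we may assume that $\sum_\nu h_k(\nu)=1$ for each $k$.

On the cube $\vec\nu+[0,1)^{mn}$, Lemma \ref{peetre} gives $|g_k(x-y_k)|\lesssim a_k(\nu_k)$. By H\"older's inequality on each cube, the left side of \eqref{point} is at most a constant times
\[
\Sigma:=\sum_{\vec\nu}\mu(\vec\nu)^{1/r'}\prod_k\langle\nu_k\rangle^{-s_k}a_k(\nu_k).
\]
Here and below $\vec\nu$ runs over the support of $\mu$, so that $\mu_k(\nu_k)>0$. Since $h_k\le1$ and $1/q_k>1/r+\delta_k$, on the support of $\mu_k$ we have
\[
\langle\cdot\rangle^{-s_k}a_k=\mu_k^{-\delta_k}h_k^{1/q_k}\le h_k^{1/r}(h_k/\mu_k)^{\delta_k}.
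\]
Write $\mu^{1/r'}=\prod_k\mu^{\delta_k}$ and apply H\"older's inequality with $1/r+\sum_k\delta_k=1$. This yields
\[
\Sigma\le\Big(\sum_{\vec\nu}\prod_kh_k(\nu_k)\Big)^{1/r}\prod_{k=1}^m\Big(\sum_{\vec\nu}\frac{\mu(\vec\nu)}{\mu_k(\nu_k)}\,h_k(\nu_k)\Big)^{\delta_k}.
\]
The first sum is at most $\prod_k\sum_\nu h_k(\nu)=1$. By the definition of $\mu_k$, the $k$th sum in the product is at most $\sum_\nu h_k(\nu)=1$. Hence $\Sigma\le1$. \qed

\subsection{Proof of Lemma \ref{infty}}
Assume $\|f\|_\infty=1$, and write $G_j:=\A_j^{W^j,q}(\varphi_j*f)$ and $\kappa_j:=2^{jn}W^j(2^j\cdot)$. Given $Q\in\D_l$, split $f=f'+f''$ with $f':=f\chi_{3Q}$, where $3Q$ is the concentric triple of $Q$. Since $q\le2$, H\"older's inequality gives
\[
G_j^2\lesssim\kappa_j*|\varphi_j*f|^2\lesssim\kappa_j*|\varphi_j*f'|^2+\kappa_j*|\varphi_j|*|f''|^2 .
\]
By Plancherel's theorem, $\sum_j\|\kappa_j*|\varphi_j*f'|^2\|_1\lesssim\|f'\|_2^2\lesssim|Q|$. On $Q$, the last term is at most
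\[
\int_{|y|\ge2^{j-l}}(W^j*|\varphi|)(y)\,dy\lesssim2^{-(j-l)\epsilon},
\]
by the moment bound in \eqref{W}. Hence there is a constant $C_0$ such that
\[
\int_Q\sum_{j\ge l}G_j^2\le C_0|Q|\qquad\text{for all }l\in\zz\text{ and }Q\in\D_l .
\]
Let $E_l:=\{x:\sum_{j\ge l}G_j(x)^2\le4C_0\}$. Chebyshev's inequality gives $|Q\setminus E_l|\le|Q|/4$ for $Q\in\D_l$.

Finally, fix $x$ and a finite nonempty set of indices $j$ for which $x\in E_j$. If $l$ is the least of them, the sum of $G_j(x)^2$ over this set is at most $\sum_{j\ge l}G_j(x)^2\le4C_0$. Therefore $\sum_j\chi_{E_j}G_j^2\le4C_0$ everywhere. \qed

\end{document}
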